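\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cohom}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Kbar}{\overline{K}}

\title{Birational Lifting of Galois Covers in Higher Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garuti proved that every Galois cover of a smooth proper curve in characteristic $p$ lifts birationally to characteristic $0$. Kummer--Artin--Schreier--Witt theory gives the same conclusion for abelian covers in any dimension. We show that the conclusion fails for nonabelian covers in every dimension at least two. We construct a Galois cover of a product of curves, with group of nilpotency class two, that has no birational lift over any smooth proper lift of the base, whatever additional ramification is allowed. More generally, if all Galois covers of a smooth proper variety over $\overline{\mathbb{F}}_p$ lift birationally to a given lift, then the Picard number jumps by at least $h^{2,0}$ under specialization. The obstruction comes from Hodge--Tate theory at a prime $\ell\neq p$.
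\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the \emph{lifting problem} for Galois covers. Cyclic covers of smooth proper curves in characteristic $p$ lift to covers of smooth curves in characteristic $0$, by Obus--Wewers \cite{OW} and Pop \cite{Pop}; see \cite{KR} for recent work on groups with cyclic Sylow $p$-subgroups. For general groups such lifts do not exist. One therefore asks for less: the base should lift smoothly, but the cover need only be recovered at the generic point of the special fiber.

Let $X$ be a smooth proper connected variety over $k=\overline{\mathbb{F}}_p$, with function field $F$. We identify a connected normal $G$-cover of $X$ with the corresponding Galois extension $M/F$. A \emph{lift} of $X$ is a smooth proper scheme $\cX$ with special fiber $X_{k'}$ over a complete discrete valuation ring $R$ of characteristic $0$, whose residue field $k'\supseteq k$ is algebraically closed. Let $K$ be the fraction field of $R$, and let $\eta$ be the generic point of $X_{k'}$.

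\begin{definition}\label{defbir}
The cover $M/F$ \emph{lifts birationally to $\cX$} if, after a finite extension of $R$, there is a $G$-torsor over $\cO_{\cX,\eta}$ whose reduction is $M\otimes_F k'(X)$.
\end{definition}

By normalization, such a torsor gives a $G$-cover of $\cX$ whose special fiber is birational to the given cover. Nothing is required of its singularities or of its branch divisor. Two general positive results are known.

\begin{theorem}[{cf.~\cite{Ga}, \cite{SS}, \cite{DN}}]\label{thmknown}
If $X$ is a curve, or if $G$ is abelian, then every $G$-cover of $X$ lifts birationally to every lift of $X$.
\end{theorem}

The case of curves is Garuti's theorem, which Sa\"idi \cite{Sai} extended to towers of covers. The abelian case rests on the lift of the Artin--Schreier--Witt isogeny constructed by Sekiguchi--Suwa \cite{SS} and by Dang--Nguyen-Dang \cite{DN}; see also \cite{Sal22}. One would like a common generalization, valid for all groups in all dimensions. We show that there is none, even if the lift of the base may be chosen after the cover.

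\begin{theorem}\label{thmmain}
Let $d\geq2$, and let $C_1,\ldots,C_d$ be smooth proper curves of genus at least $2$ over $k$, with $\Hom(\Jac C_i,\Jac C_j)=0$ for $i\neq j$. Set $X=C_1\times\cdots\times C_d$, and let $\ell\neq p$ be an odd prime. Then $X$ has a Galois cover, whose group is an $\ell$-group of nilpotency class two, that does not lift birationally to any lift of $X$.
\end{theorem}

Such curves exist for every $p$ and $d$ (Remark~\ref{remexist}), and $X$ itself has unobstructed deformations. By Theorem~\ref{thmknown}, neither the dimension nor the nilpotency class can be lowered. The failure is not special to products.

\begin{theorem}\label{thmpicard}
Let $X$ be a smooth proper connected variety over $k$, let $\cX$ be a lift of $X$, and let $\ell\neq p$ be a prime. Suppose that every Galois cover of $X$ whose group is an $\ell$-group of class at most two lifts birationally to $\cX$. Then the Picard numbers satisfy
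\[
\rho(X)-\rho(\cX_{\Kbar})\ \geq\ \dim_K \cohom^0(\cX_K,\Omega^2).
\]
\end{theorem}

For example, every ordinary abelian variety of dimension at least $2$ over $k$ has a Galois cover that does not lift birationally to its canonical lift. If $X\subset\mathbb{P}^3_k$ is a smooth surface of degree $e$ with $\rho(X)\leq\binom{e-1}{3}$, then the analogue of Garuti's theorem fails for every lift of $X$.

\begin{remark}
In the examples of Serre \cite{Se} and van Dobben de Bruyn \cite{vD}, it is a smooth projective variety that fails to lift. Such results do not apply here, because the lifted cover may have arbitrarily bad reduction and a branch divisor of arbitrarily large degree. For the same reason, it is not enough to choose a branch locus that does not lift: an abelian cover branched along a nonliftable line arrangement still lifts birationally.
\end{remark}

The proof studies homomorphisms $\Phi\colon L^\times\to O^2$, where $L$ is a field and $O$ is a valuation ring of mixed characteristic $(0,\ell)$, such that $\det(\Phi(x),\Phi(1-x))=0$ for all $x\neq0,1$. Each one defines a functional on $\cohom^2(L,\Z/\ell^m)$, and we call a class \emph{null} if all these functionals kill it. There are three steps.
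\begin{enumerate}
\item In characteristic $p$, every class coming from $X$ is null. The reason is that a projective plane over $k$ has no nondegenerate collinearity-preserving map to a plane in characteristic $0$.
\item This nullity is forced by a single finite Galois cover. Hence it passes to characteristic $0$ along any birational lift of that cover.
\item In characteristic $0$, logarithmic derivatives at an $\ell$-adic place supply further maps $\Phi$. They compute Hodge--Tate periods, and these do not all vanish.
\end{enumerate}

Several ingredients are borrowed. Saltman \cite{Sal84} and Bogomolov \cite{Bo} introduced the unramified Brauer classes attached to finite groups. Bogomolov and Tschinkel showed that unramified classes over $\overline{\mathbb{F}}_p$ are induced from finite groups \cite{BT17}. The projective interpretation of $\Phi$ is also theirs \cite{BT02}, and the passage to valuations follows \cite{AEJ} and \cite{To}. The use of $\ell$-adic Hodge theory to detect classes at a generic point goes back to Bloch and Esnault \cite{BE}. The new point is that, once the coefficient ring $O$ is allowed to be arbitrary, these tools distinguish the two characteristics at a finite level.

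\subsection{Outline}

Section~\ref{secback} states the results that we use. Section~\ref{secalt} carries out the first step, Sections~\ref{seccover} and~\ref{secobs} the second, and the last two sections the third. Theorem~\ref{thmmain} is proved in Section~\ref{seccurves}, and Theorem~\ref{thmpicard} in Section~\ref{secpicard}.

\subsection{Notations}

The letters $n$ and $N$ denote powers of $\ell$. Cohomology of schemes is \'etale cohomology. We fix a compatible system of $\ell$-power roots of unity in $k$. It lifts uniquely to $R$, and we use it to suppress all Tate twists. For a unit $a$, we write $(a)$ for its Kummer class in $\cohom^1$.

An \emph{$\ell$-adic valuation ring} is a valuation ring of any rank, of characteristic $0$ and residue characteristic $\ell$. We write $\KK$ for an algebraically closed field that is complete for an absolute value extending the $\ell$-adic one on $\mathbb{Q}$. Its valuation $\nu$ is normalized by $\nu(\ell)=1$. Every field of characteristic $0$ embeds in such a field: take the Gauss norm on a transcendence basis, extend it to an algebraic closure, and complete.

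\section{Background}\label{secback}

\subsection{Kummer--Artin--Schreier--Witt theory}

We indicate why the abelian case of Theorem~\ref{thmknown} holds. It suffices to treat cyclic groups of prime power order. If the order is prime to $p$, the cover is given by a Kummer class, which lifts to a unit of $\cO_{\cX,\eta}$. If the order is $p^s$, the cover is given by a point of $W_s(F)$. By \cite[Theorem~1.1]{DN}, the Artin--Schreier--Witt isogeny is the special fiber of a $\Z/p^s$-torsor $\mathcal{W}_s\to\mathcal{V}_s$, where $\mathcal{V}_s$ is open in an affine space over $\Z_{(p)}[\zeta_{p^s}]$. After enlarging $R$, any lift of the coordinates to the local ring $\cO_{\cX,\eta}$ lies in $\mathcal{V}_s$, and we pull the torsor back.

\subsection{Symbols}

Let $K_2(L)$ denote the Milnor $K$-group of a field $L$.

\begin{theorem}[{\cite{MS}, \cite{Ke}}]\label{thmMS}
Let $L$ be a field containing a primitive $n$-th root of unity. Then $\{a,b\}\mapsto(a)\cup(b)$ is an isomorphism $K_2(L)/n\to\cohom^2(L,\Z/n)$. If $A$ is a local ring of a smooth variety over $k$, then $\cohom^2(A,\Z/n)$ is generated by the classes $(a)\cup(b)$ with $a,b\in A^\times$.
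\end{theorem}

\begin{definition}
An \emph{alternating pair} on $L$ with values in a ring $O$ is a homomorphism $\Phi\colon L^\times\to O^2$ such that $\det(\Phi(x),\Phi(1-x))=0$ for all $x\neq0,1$. It induces a homomorphism
\[
\Delta_\Phi\colon K_2(L)\longrightarrow O,\qquad \{a,b\}\longmapsto\det(\Phi(a),\Phi(b)).
\]
For $L$ as in Theorem~\ref{thmMS}, we obtain a map $\cohom^2(L,\Z/n)\to O/n$. A class in $\cohom^2(L,\Z/n)$ is \emph{null} if this map kills it for every alternating pair with values in an $\ell$-adic valuation ring. A class on a variety is null if its restriction to the function field is null.
\end{definition}

The null classes form a subgroup.

\subsection{Rigid elements}

\begin{theorem}[{\cite[Theorem~2.16]{AEJ}}]\label{thmAEJ}
Let $L$ be a field, and let $T\subseteq H$ be subgroups of $L^\times$ with $-1\in T$. Suppose that $1+x\in T\cup xT$ for every $x\in L^\times\setminus H$. Then there are a subgroup $\widehat H\supseteq H$ with $[\widehat H:H]\leq2$ and a valuation ring of $L$ whose units lie in $\widehat H$.
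\end{theorem}

\subsection{Hodge--Tate theory}

The first statement below is used for Theorem~\ref{thmmain}, where it matters that the bound is uniform. The second is used only for Theorem~\ref{thmpicard}.

\begin{theorem}[{\cite[Th\'eor\`eme~3]{Fa}}]\label{thmFargues}
Suppose that $\ell$ is odd. Let $\cJ$ be an abelian scheme over $\cO_\KK$, with module of invariant differentials $\omega$. Consider the submodule of $\omega_{\cJ[n]}=\omega/n\omega$ generated by the forms $x^*(dT/T)$, for $x\in\Hom(\cJ[n],\mu_n)$. The quotient by this submodule is killed by $\ell^{1/(\ell-1)}$.
\end{theorem}

\begin{theorem}[{\cite[\S3]{Sch}, \cite[\S8 and Theorem~13.3]{BMS}}]\label{thmHT}
For smooth varieties $Z$ over $\KK$, there are $\Z_\ell$-linear maps $\HT\colon\cohom^2(Z,\Z_\ell)\to\cohom^0(Z^{\mathrm{an}},\Omega^2)$, compatible with restriction to open subsets, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
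\item For units $a,b$ on $Z$, one has $\HT((a)\cup(b))=\dlog a\wedge\dlog b$.
\item If $Z$ is proper, the image of $\HT$ spans $\cohom^0(Z,\Omega^2)$ over $\KK$.
\item Let $U'\subseteq Z^{\mathrm{an}}$ be an open affinoid of the form $\{|t_1|=\cdots=|t_d|=|f|=1\}$, where $f\in\cO_\KK\langle t_1^{\pm1},\ldots,t_d^{\pm1}\rangle$ has Gauss norm $1$. Then the coefficients of $\HT(\gamma)|_{U'}$ in the basis $\dlog t_i\wedge\dlog t_j$ have Gauss norm at most $c$, where $c\geq1$ is independent of $Z$, $U'$ and $\gamma$.
\end{enumerate}
\end{theorem}

Here $\HT$ is induced by the edge map of the Hodge--Tate spectral sequence, and (b) follows from its degeneration. For (c), the restriction of $\HT$ to $U'$ factors through $\cohom^2(U'_{\text{pro\'et}},\widehat{\cO}^+)$. By \cite[\S8]{BMS}, this group modulo torsion is a fixed scalar multiple of the module of integral $2$-forms.

\section{Alternating Pairs in Characteristic $p$}\label{secalt}

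In this section and the next two, $X$ is any smooth proper connected variety over $k$, and $F=k(X)$.

\subsection{The Valuation Associated to an Alternating Pair}

The following lemma is an instance of von Staudt's construction; compare \cite{CV}. It is where the two characteristics are played against each other.

\begin{lemma}\label{lemplane}
Let $E$ be a field of characteristic $0$, and let $f\colon\mathbb{P}^2(k)\to\mathbb{P}^2(E)$ be a map of sets sending collinear triples to collinear triples. Then the image of $f$ does not contain four points of which no three are collinear.
\end{lemma}

\begin{proof}
Suppose that it does. Preimages of the four points are also in general position. After changing coordinates on both sides, we may assume that $f$ fixes
\[
e_1=(1:0:0),\quad e_2=(0:1:0),\quad e_3=(0:0:1),\quad u=(1:1:1).
\]
Here we say that $f$ fixes a triple of integers if it sends the point of $\mathbb{P}^2(k)$ with these coordinates to the point of $\mathbb{P}^2(E)$ with the same coordinates.

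If $f(A)\neq f(B)$, then $f$ maps the line $AB$ into the line $f(A)f(B)$. Hence $f$ fixes $q=(1:1:0)=e_1e_2\cap e_3u$. Suppose that $f$ fixes $a_j=(j:0:1)$, which holds for $j=0$. Then it fixes
\[
b_j=(j+1:1:1)=a_jq\cap e_1u,\qquad\text{and therefore}\qquad a_{j+1}=b_je_2\cap e_1e_3.
\]
In each of these intersections, the two lines are well defined and distinct over every field. By induction $f$ fixes $a_p$. This is impossible, since $a_p=a_0$ over $k$ but not over $E$.
\end{proof}

\begin{proposition}\label{propval}
Let $\Phi$ be an alternating pair on $F$ with values in a field $E$ of characteristic $0$. Then there is a point $z\in X$, not necessarily closed, such that $\Phi(\cO_{X,z}^\times)$ lies in a one-dimensional subspace of $E^2$.
\end{proposition}

\begin{proof}
Since $k^\times$ is torsion, $\Phi$ factors through the projective space $F^\times/k^\times$. Let $x,y\in F$ be linearly independent over $k$, and let $a,b\in k^\times$. With $t=-by/(ax)$, we have
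\[
\Phi(y)-\Phi(x)=\Phi(t),\qquad \Phi(ax+by)-\Phi(x)=\Phi(1-t).
\]
These two vectors are linearly dependent. Thus $\Phi$ sends collinear triples of $F^\times/k^\times$ to collinear triples of $E^2\subset\mathbb{P}^2(E)$.

Set $T=\ker\Phi$, and let $S$ be the set of $x\in F^\times\setminus T$ with $1+x\notin T\cup xT$. For $x\in S$, the points $0$, $\Phi(x)$, $\Phi(1+x)$ are distinct and collinear.

Suppose that $x,y\in S$ and that $\Phi(x),\Phi(y)$ are linearly independent. Then $1,x,y$ span a projective plane in $F^\times/k^\times$. The images of $x,1+x,y,1+y$ are four distinct nonzero points, two on each of two distinct lines through $0$. No three of them are collinear, which contradicts Lemma~\ref{lemplane}.

Hence $\Phi(S)$ lies in a one-dimensional subspace $\Lambda\subset E^2$. Theorem~\ref{thmAEJ} applies to $T$ and $H=\Phi^{-1}(\Lambda)$. The group $F^\times/H$ embeds in $E^2/\Lambda$, so it is torsion-free, and $\widehat H=H$. We obtain a valuation ring of $F$ whose units lie in $H$. It contains $k$, because $k$ is algebraic over $\mathbb{F}_p$. As $X$ is proper, this valuation ring dominates some $\cO_{X,z}$.
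\end{proof}

\begin{proposition}\label{propnull}
Every class $\alpha\in\cohom^2(X,\Z/n)$ is null.
\end{proposition}

\begin{proof}
Let $\Phi$ be an alternating pair on $F$ with values in an $\ell$-adic valuation ring $O$. Apply Proposition~\ref{propval} with $E$ the fraction field of $O$. Then $\Delta_\Phi\{a,b\}=0$ for all $a,b\in\cO_{X,z}^\times$. By Theorem~\ref{thmMS}, the class $\alpha|_F$ is a sum of such symbols.
\end{proof}

\subsection{Approximation at a Finite Level}

We now show that Proposition~\ref{propnull} needs only finitely many of the relations defining an alternating pair, and needs them only to finite precision. Fix $n$. For each element $\alpha$ of the finite group $\cohom^2(X,\Z/n)$, fix an expression
\begin{equation}\label{eqsymbols}
\alpha|_F=\sum_i\,(a_{\alpha,i})\cup(b_{\alpha,i}),\qquad a_{\alpha,i},\,b_{\alpha,i}\in F^\times .
\end{equation}
For a finite set $\Sigma\subset F\setminus\{0,1\}$, let $V_\Sigma\subset F^\times$ be the subgroup generated by all the $a_{\alpha,i}$ and $b_{\alpha,i}$, together with $x$ and $1-x$ for $x\in\Sigma$.

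\begin{proposition}\label{propfinite}
There are a finite set $\Sigma$ and a power $N$ of $\ell$, divisible by $n$, with the following property. Let $O$ be an $\ell$-adic valuation ring, and let $\Phi\colon V_\Sigma\to(O/N)^2$ be a homomorphism with $\det(\Phi(x),\Phi(1-x))=0$ for all $x\in\Sigma$. Then, for every $\alpha$,
\begin{equation}\label{eqvanish}
\sum_i\det\bigl(\Phi(a_{\alpha,i}),\Phi(b_{\alpha,i})\bigr)\equiv0\pmod n .
\end{equation}
\end{proposition}

\begin{proof}
Suppose not. Write the countable set $F\setminus\{0,1\}$ as an increasing union of finite sets $\Sigma_j$. For each $j$, there is a counterexample $(O_j,\Phi_j)$ with $\Sigma=\Sigma_j$ and $N=n\ell^j$. After passing to a subsequence, we may assume that \eqref{eqvanish} fails for the same $\alpha$ for all $j$.

Let $O^*$ be the ultraproduct of the $O_j$ along a nonprincipal ultrafilter. It is a valuation ring in which $\ell$ is a nonzero nonunit. The ideal $\mathfrak{p}=\bigcap_r\ell^rO^*$ is prime and does not contain $\ell$. Hence $O=O^*/\mathfrak{p}$ is an $\ell$-adic valuation ring.

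Each $x\in F^\times$ lies in $V_{\Sigma_j}$ for large $j$. Lift the $\Phi_j(x)$ to $O_j^2$, and let $\Phi(x)\in O^2$ be the class of the resulting sequence. A sequence whose $j$-th term lies in $n\ell^jO_j$ defines an element of $\mathfrak{p}$. Therefore $\Phi$ is well defined and is an alternating pair on $F$.

By Proposition~\ref{propnull}, the congruence \eqref{eqvanish} holds for $\Phi$. Since $\mathfrak{p}\subseteq nO^*$, it holds in $O^*/n$, and hence for $\Phi_j$ for some $j$. This is a contradiction.
\end{proof}

\section{Constructing the Galois Cover}\label{seccover}

Keep $n$ fixed, take $\Sigma$ and $N$ from Proposition~\ref{propfinite}, and set $V=V_\Sigma$. Let $\Pi$ be the absolute Galois group of $F$. For $x\in V$, let $\chi_x\colon\Pi\to\Z/N$ be the Kummer character of $x$.

For $x\in\Sigma$, the Steinberg relation gives a continuous cochain $c_x\colon\Pi\to\Z/N$ with coboundary $-\chi_x\cup\chi_{1-x}$. Equivalently,
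\[
h_x=\begin{pmatrix}1&\chi_x&c_x\\0&1&\chi_{1-x}\\0&0&1\end{pmatrix}
\]
is a homomorphism from $\Pi$ to the Heisenberg group $U_3(\Z/N)$.

\begin{definition}\label{defcover}
Let $G_n$ be the image of the homomorphism
\[
\bigl(\chi,(h_x)_{x\in\Sigma}\bigr)\colon\Pi\longrightarrow\Hom(V,\Z/N)\times\prod_{x\in\Sigma}U_3(\Z/N),
\]
and let $M_n/F$ be the corresponding Galois extension.
\end{definition}

The group $G_n$ is a finite $\ell$-group of class at most two. The functions $\chi_x$ and $c_x$ factor through it, so
\begin{equation}\label{eqsteinberg}
\chi_x\cup\chi_{1-x}=0\quad\text{in }\cohom^2(G_n,\Z/N)\qquad(x\in\Sigma).
\end{equation}
For $\alpha\in\cohom^2(X,\Z/n)$, let $\beta_\alpha\in\cohom^2(G_n,\Z/n)$ be the reduction of $\sum_i\chi_{a_{\alpha,i}}\cup\chi_{b_{\alpha,i}}$.

A $G_n$-torsor $P$ over a scheme $B$ induces maps $P^*$ from the cohomology of $G_n$ to that of $B$. They are compatible with cup products and with base change. By \eqref{eqsymbols},
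\begin{equation}\label{eqbeta}
M_n^*\beta_\alpha=\alpha|_F .
\end{equation}

\begin{proposition}\label{propuniversal}
Let $L$ be any field containing a primitive $N$-th root of unity, and let $P$ be any $G_n$-torsor over $L$. Then $P^*\beta_\alpha$ is null for every $\alpha$.
\end{proposition}

\begin{proof}
Define a homomorphism $\lambda\colon V\to\cohom^1(L,\Z/N)=L^\times/L^{\times N}$ by $\lambda(x)=P^*\chi_x$. By \eqref{eqsteinberg} and Theorem~\ref{thmMS}, the symbol $\{\lambda(x),\lambda(1-x)\}$ vanishes in $K_2(L)/N$ for $x\in\Sigma$.

Let $\Psi$ be an alternating pair on $L$ with values in an $\ell$-adic valuation ring $O$. Then $\Phi=\Psi\circ\lambda\colon V\to(O/N)^2$ satisfies the hypothesis of Proposition~\ref{propfinite}. Modulo $n$, the left side of \eqref{eqvanish} is $\Delta_\Psi(P^*\beta_\alpha)$, which is therefore zero.
\end{proof}

\section{The Obstruction}\label{secobs}

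Let $\cX$ be a lift of $X$, let $\overline{R}$ be the integral closure of $R$ in $\Kbar$, and set $L=\Kbar(\cX)$. Smooth and proper base change identifies
\[
\cohom^2(X,\Z/n)=\cohom^2(\cX_{\overline{R}},\Z/n)=\cohom^2(\cX_{\Kbar},\Z/n).
\]
Let $\mathcal{N}_n(\cX)$ be the subgroup of classes that are null on $\cX_{\Kbar}$.

\begin{lemma}\label{lemunr}
Every null class in $\cohom^2(L,\Z/n)$ comes from $\cohom^2(\cX_{\Kbar},\Z/n)$.
\end{lemma}

\begin{proof}
Let $v$ be the valuation of a prime divisor of $\cX_{\Kbar}$, with uniformizer $t$ and residue field $\kappa$. For a homomorphism $\tau\colon\kappa^\times\to\Z$, set
\[
\Psi(f)=\Bigl(v(f),\ \tau\bigl(\overline{ft^{-v(f)}}\bigr)\Bigr)\in\Z_{(\ell)}^2 .
\]
Up to sign, $\det(\Psi(f),\Psi(g))$ is the value of $\tau$ on the tame symbol of $\{f,g\}$. In particular, $\Psi$ is an alternating pair.

The group $\Kbar^\times$ is divisible and $\kappa^\times/\Kbar^\times$ is free abelian. Hence the maps $\tau$ separate the elements of $\kappa^\times/\kappa^{\times n}$, and a null class has trivial residue at $v$. By purity for the Brauer group, it lies in $\Br(\cX_{\Kbar})[n]$. The Kummer sequence shows that $\cohom^2(\cX_{\Kbar},\Z/n)$ surjects onto this group.
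\end{proof}

\begin{proposition}\label{propobs}
If $M_n/F$ lifts birationally to $\cX$, then
\[
\cohom^2(X,\Z/n)=\NS(X)/n+\mathcal{N}_n(\cX).
\]
\end{proposition}

\begin{proof}
Let $A$ be the local ring of $\cX_{\overline{R}}$ at $\eta$. It is a filtered union of discrete valuation rings, with fraction field $L$ and residue field $k'(X)$. In particular, $\cohom^2(A,\Z/n)=\Br(A)[n]$ injects into $\cohom^2(L,\Z/n)$. By hypothesis, there is a $G_n$-torsor $P$ over $A$ that reduces to $M_n\otimes_Fk'(X)$.

Let $\alpha\in\cohom^2(X,\Z/n)$. By Proposition~\ref{propuniversal} and Lemma~\ref{lemunr}, there is $\alpha'\in\mathcal{N}_n(\cX)$ with $\alpha'|_L=(P^*\beta_\alpha)|_L$. The injectivity above gives $\alpha'|_A=P^*\beta_\alpha$.

Now restrict to the residue field of $A$. By \eqref{eqbeta}, the class $\alpha-\alpha'$ vanishes at the generic point of $X_{k'}$. Since $\Br(X_{k'})$ injects into $\Br(k'(X))$, it lies in $\Pic(X_{k'})/n=\NS(X)/n$.
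\end{proof}

The cover $M_n$ depends only on $X$ and $n$, and not on $\cX$. To prove Theorem~\ref{thmmain}, we will therefore find a single $n$ for which the conclusion of Proposition~\ref{propobs} fails on every lift.

\section{Products of Curves}\label{seccurves}

Throughout this section, $\ell$ is odd and $n=\ell^2$.

Let $\cU$ be a smooth affine $\cO_\KK$-scheme with integral special fiber. Its local ring $O_{\cU}$ at the generic point of that fiber is a valuation ring, and every nonzero rational function is a constant times a unit of $O_{\cU}$. We again denote its valuation by $\nu$. In particular, if $D$ is a vector field on $\cU/\cO_\KK$, then $Df/f\in O_{\cU}$ for every nonzero rational function $f$.

\subsection{The case of one curve}

\begin{proposition}\label{propcurve}
Let $C$ be a smooth proper curve of genus at least $2$ over $\KK$. There exist a smooth affine $\cO_\KK$-curve $\cU$ with integral special fiber and with generic fiber open in $C$, a vector field $D$ on $\cU$, and a function $a\in\KK(C)^\times$ whose divisor is divisible by $n$, such that
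\[
\nu(Da/a)\leq\frac1{\ell-1}.
\]
\end{proposition}

\begin{proof}
Let $\mathcal{C}$ be the stable model of $C$ over $\cO_\KK$, and let $\Gamma\subset C^{\mathrm{an}}$ be its skeleton.

\smallskip
\noindent\emph{Case 1: $\Gamma$ is not a tree.}
Retraction of divisors to $\Gamma$ induces a homomorphism $\Jac(C)(\KK)\to\Jac(\Gamma)$. By \cite{BR}, it is the tropicalization map of the Raynaud uniformization. The period lattice is nonzero. An $n$-th root of a primitive period therefore gives a point $[B]\in\Jac(C)[n]$ whose image in $\Jac(\Gamma)$ has order exactly $n$. Write $nB=\operatorname{div}(a)$.

By the slope formula \cite{BPR}, the retraction of $nB$ is, up to sign, the divisor of the piecewise linear function $\log|a|$ on $\Gamma$. If all slopes of this function were divisible by $\ell$, the retraction of $(n/\ell)B$ would be principal. Hence $\log|a|$ has slope prime to $\ell$ on some segment.

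Choose a point of type $2$ inside this segment, and scale $a$ to be a unit there. The reduction $\overline{a}$ has a zero or pole of order prime to $\ell$, so $d\overline{a}\neq0$. Take a semistable model in which the chosen point corresponds to a component. Let $\cU$ be a small affine neighborhood of the generic point of that component, and let $D$ generate its tangent sheaf. Then $\nu(Da/a)=0$.

\smallskip
\noindent\emph{Case 2: $\Gamma$ is a tree.}
Now $\cJ=\Pic^0_{\mathcal{C}/\cO_\KK}$ is an abelian scheme. Its special fiber is the product of the Jacobians of the components of the special fiber of $\mathcal{C}$. By Theorem~\ref{thmFargues}, there are a homomorphism $x\colon\cJ[n]\to\mu_n$ and a basis $\theta_1,\ldots,\theta_g$ of $\omega$ such that
\[
x^*(dT/T)\equiv\varpi\theta_1\pmod n,\qquad\text{with }\nu(\varpi)\leq\frac1{\ell-1}.
\]
Push the torsor $[n]\colon\cJ\to\cJ$ forward along $x$ to obtain a $\mu_n$-torsor on $\cJ$. On a small open set $W\subseteq\cJ$, it is obtained by extracting an $n$-th root of a unit $b$. We claim that
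\begin{equation}\label{eqdlog}
\dlog b\equiv\varpi\theta_1\pmod n .
\end{equation}

By construction, $[n]^*b=h^n$ for a unit $h$ on $[n]^{-1}W$ that satisfies $h(y+t)=x(t)h(y)$ for $t\in\cJ[n]$. Write $\dlog b=\sum f_i\theta_i$. Since $[n]^*\theta_i=n\theta_i$, we get $\dlog h=\sum([n]^*f_i)\,\theta_i$. For a scheme-valued point $y$ of $[n]^{-1}W$, pull this identity back to $\cJ[n]$ along $t\mapsto y+t$. We find
\[
x^*(dT/T)\equiv\sum_i f_i(ny)\,\theta_i\pmod n .
\]
As $[n]$ is faithfully flat, this proves \eqref{eqdlog}.

The reduction of $\theta_1$ is nonzero on the Jacobian of some component $C_v$. Choose a section $Q_0$ of $\mathcal{C}$ through a smooth point of the special fiber lying on $C_v$. Let $\cU$ be a small affine neighborhood of the generic point of $C_v$. Then $Q\mapsto[Q-Q_0]$ defines a morphism $j\colon\cU\to\cJ$, whose reduction is an Abel--Jacobi map of $C_v$. Thus $j^*\theta_1$ has nonzero reduction.

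After shrinking $\cU$, we may assume that $j^*\theta_1$ generates $\Omega^1_{\cU/\cO_\KK}$ and that $j(\cU)$ lies in an open set $W$ as above. Let $D$ be dual to $j^*\theta_1$, and set $a=j^*b$. On the generic fiber, $j$ extends to all of $C$. So $a$ defines an \'etale $\mu_n$-torsor on $C$, and $n$ divides $\operatorname{div}(a)$. By \eqref{eqdlog}, we have $Da/a\equiv\varpi\pmod n$, as required.
\end{proof}

\subsection{The case $d>1$}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
We show that the cover $M_n$ of Definition~\ref{defcover}, for $n=\ell^2$, has the required property. Suppose that it lifts birationally to a lift $\cX$.

\smallskip
\noindent\emph{Step 1: the lift is a product.}
The curves $C_i$ have no nonzero vector fields, so the K\"unneth formula gives $\cohom^0(X,T_X)=0$ and $\cohom^1(X,T_X)=\bigoplus_i\cohom^1(C_i,T_{C_i})$. Thus the map from the product of the deformation functors of the $C_i$ to that of $X$ is bijective on tangent spaces. Its source is smooth, so it is an isomorphism. The same holds over $k'$. By Grothendieck's existence theorem, $\cX\cong\mathcal{C}_1\times_R\cdots\times_R\mathcal{C}_d$ for lifts $\mathcal{C}_i$ of the $C_i$.

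\smallskip
\noindent\emph{Step 2: every class is null.}
By the hypothesis on the Jacobians, $\NS(X)$ is generated by fibers of the projections. These divisors lift to $\cX$, so their classes vanish at the generic point of $\cX_{\Kbar}$. Proposition~\ref{propobs} now shows that every class in $\cohom^2(\cX_{\Kbar},\Z/n)$ is null.

\smallskip
\noindent\emph{Step 3: a class that is not null.}
Embed $\Kbar$ in a field $\KK$. Apply Proposition~\ref{propcurve} to each curve $\mathcal{C}_{i,\KK}$ to obtain $(\cU_i,D_i,a_i)$. Set $\cU=\prod_i\cU_i$, and regard the $D_i$ as vector fields on $\cU$. Define
\[
\Psi\colon\KK(\cX)^\times\longrightarrow O_{\cU}^2,\qquad\Psi(f)=\Bigl(\frac{D_1f}{f},\frac{D_2f}{f}\Bigr).
\]
This is an alternating pair, because $\Psi(1-f)=-\frac{f}{1-f}\Psi(f)$.

The functions $a_i$ define classes in $\cohom^1(\mathcal{C}_{i,\KK},\Z/n)$. Hence $\gamma=(a_1)\cup(a_2)$ is an element of $\cohom^2(\cX_\KK,\Z/n)=\cohom^2(\cX_{\Kbar},\Z/n)$. Since $D_1a_2=D_2a_1=0$, we have
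\[
\nu\bigl(\Delta_\Psi\{a_1,a_2\}\bigr)=\nu\Bigl(\frac{D_1a_1}{a_1}\Bigr)+\nu\Bigl(\frac{D_2a_2}{a_2}\Bigr)\leq\frac2{\ell-1}<2=\nu(n).
\]
The restriction of $\Psi$ to $\Kbar(\cX)^\times$ therefore shows that $\gamma$ is not null. This contradicts Step~2.

Thus $M_n$ lifts birationally to no lift of $X$. Its group is nonabelian by Theorem~\ref{thmknown}, so it has class exactly two.
\end{proof}

\begin{remark}\label{remexist}
Curves as in Theorem~\ref{thmmain} are provided by the gluing construction of \cite{FK}. Let $E,E'$ be nonisogenous elliptic curves over $k$. The quotient of $E\times E'$ by the graph of an anti-isometry $E[\ell]\to E'[\ell]$ is principally polarized. It is not a product, because its only two elliptic subgroups meet nontrivially. Hence it is the Jacobian of a curve of genus $2$. There are infinitely many isogeny classes of elliptic curves over $k$, so we may use $2d$ different ones.
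\end{remark}

\section{Birational Lifting and the Picard Number}\label{secpicard}

For a fixed lift, we can let $n$ grow in Proposition~\ref{propobs}. In the limit, null classes have no Hodge--Tate periods.

\begin{proposition}\label{propsmall}
Let $\cX$ be a lift of $X$, embed $\Kbar$ in a field $\KK$, and set $Z=\cX_\KK$. There is a norm on $\cohom^0(Z,\Omega^2)$ with the following property. For every $n$ and every $\gamma\in\cohom^2(Z,\Z_\ell)$ whose reduction lies in $\mathcal{N}_n(\cX)$, one has $\|\HT(\gamma)\|\leq c\,|n|$, where $c$ is the constant of Theorem~\ref{thmHT}.
\end{proposition}

\begin{proof}
Choose \'etale coordinates $t_1,\ldots,t_d\in\KK(Z)$ vanishing at a closed point. After rescaling, they identify an affinoid neighborhood of the point with the unit polydisc. Let $U$ be the locus $|t_1|=\cdots=|t_d|=1$ in it, and let $O\subset\KK(Z)$ be the valuation ring of the Gauss norm of $U$.

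For a $2$-form $\xi$, let $\|\xi\|$ be the largest Gauss norm of its coefficients in the basis $\dlog t_i\wedge\dlog t_j$. Since $Z$ is connected, this is a norm on $\cohom^0(Z,\Omega^2)$. The derivations $D_i=t_i\,\partial/\partial t_i$ do not increase the Gauss norm. Hence the maps $\Psi_{ij}(f)=(D_if/f,D_jf/f)$ are alternating pairs with values in $O$.

By Theorem~\ref{thmMS}, there are a dense open set $Z^\circ\subseteq\cX_{\Kbar}$ and units $a_r,b_r$ on $Z^\circ$ such that
\[
\gamma|_{Z^\circ}=\sum_r\,(a_r)\cup(b_r)+n\gamma',\qquad\gamma'\in\cohom^2(Z^\circ,\Z_\ell).
\]
By Theorem~\ref{thmHT}(a), on $Z^\circ_\KK$ we have
\[
\HT(\gamma)=\sum_r\dlog a_r\wedge\dlog b_r+n\HT(\gamma').
\]
The coefficients of the sum are the elements $\Delta_{\Psi_{ij}}(\sum_r\{a_r,b_r\})$. They lie in $nO$, because $\gamma$ is null modulo $n$.

The complement of $Z^\circ_\KK$ meets $U$ inside the zero locus of some function $f$ of Gauss norm $1$. Theorem~\ref{thmHT}(c), applied to $\{|f|=1\}\subseteq U$, gives $\|\HT(\gamma')\|\leq c$. The proposition follows.
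\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmpicard}]
Keep the notation of Proposition~\ref{propsmall}, and identify $\cohom^2(X,\Z_\ell)$ with $\cohom^2(Z,\Z_\ell)$. Let $W\subseteq\cohom^0(Z,\Omega^2)$ be the $\KK$-span of $\HT(\NS(X))$. The class of a divisor of $\cX_{\Kbar}$ vanishes on a dense open set, so $\HT$ kills it. Specialization embeds $\NS(\cX_{\Kbar})\otimes\mathbb{Q}$ in $\NS(X)\otimes\mathbb{Q}$, compatibly with cycle classes. Therefore
\[
\dim W\leq\rho(X)-\rho(\cX_{\Kbar}).
\]

Let $\gamma\in\cohom^2(Z,\Z_\ell)$. By hypothesis, $M_n$ lifts birationally to $\cX$ for every $n$. Proposition~\ref{propobs} gives $\delta_n\in\NS(X)$ such that $\gamma-\delta_n$ reduces to an element of $\mathcal{N}_n(\cX)$. By Proposition~\ref{propsmall},
\[
\|\HT(\gamma)-\HT(\delta_n)\|\leq c\,|n|,
\]
and the right side tends to $0$ as $n$ runs through the powers of $\ell$. The finite-dimensional space $W$ is closed, so it contains $\HT(\gamma)$. By Theorem~\ref{thmHT}(b), we conclude that $W=\cohom^0(Z,\Omega^2)$, which proves the inequality.
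\end{proof}

\begin{remark}
The obstruction of Proposition~\ref{propobs} vanishes when $\Br(X)$ has no $\ell$-torsion. In particular, our method does not decide whether every Galois cover of $\mathbb{P}^2_k$ lifts birationally to $\mathbb{P}^2_R$. It also gives no bound on the order of $G_n$, since Proposition~\ref{propfinite} is proved by compactness.
\end{remark}

\end{document}
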